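\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{{\sf B}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Fat slits with arbitrary contact angles\\ and the dispersionless KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zabrodin showed, by means of infinitesimal deformations, that conformal maps of fat slits with acute contact angles obey the dispersionless KP hierarchy. We determine exactly which fat slits bounded by an analytic arc lie on an actual solution. If both exterior angles are less than $\pi$, every small change of the harmonic moments is realized by a unique nearby fat slit, and the Lax equations hold in the classical sense. If one angle equals $\pi$, not even the first two moments can be varied freely within a continuous family. For angles in $(0,\pi)$, the solution is analytic in the times if and only if both angles are acute.
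\end{abstract}

\section{Introduction}

Dispersionless integrable hierarchies govern conformal maps of slit domains \cite{GT} and of Jordan domains \cite{WZ}. Zabrodin \cite{Z09} found that the dispersionless KP (dKP) hierarchy also governs maps of the upper half plane $\HH$ from which a piece of positive area, a ``fat slit'', has been removed. The times are its harmonic moments.

The argument of \cite{Z09} assumes that both contact angles are acute, and the other angles are left there as an open problem. Moreover, the moments are shown to be coordinates in a weak sense: a normal velocity that preserves them is zero, and for each moment there is a velocity that changes it alone. These vector fields are not integrated, which is a real issue because Laplacian growth is ill posed in one time direction. Later work produced self-similar solutions \cite{VZ}, a Coulomb gas interpretation \cite{Z10}, and an extension to non-uniform densities \cite{Z26}, where the restriction to acute angles is retained. Our purpose is to construct the flows and to find the exact range of angles for which they exist.

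We first fix the setting. A \emph{fat slit} is a compact set $\BB$ bounded by its base $[x_-,x_+]$, $x_-<0<x_+$, and by a Jordan arc $\gamma\subset\HH\cup\{x_\pm\}$ joining $x_+$ to $x_-$. We call it \emph{analytic} if $\gamma$ is a regular real-analytic arc, endpoints included. As in \cite{Z09}, the contact angles $\alpha_\pm\in[0,\pi]$ are measured in $\Omega=\HH\setminus\BB$; thus $\alpha_+=\lim\arg(z-x_+)$ along $\gamma$. Write $z=x+iy$. For a bounded set $K\subset\overline\HH$ put
\[
\Phi_K(z)=-\frac2\pi\int_K\log\Bigl|\frac{z-\zeta}{z-\bar\zeta}\Bigr|\,d^2\zeta .
\]
The harmonic moments $T=(T_1,T_2,\dots)$ and the tau-function $F$ of \cite{Z09} are given by
\begin{equation}\label{mom}
\Phi_\BB=-2y^2+2\im\sum_{k\ge1}T_kz^k\quad\text{near }0,
\qquad F=\frac1{2\pi}\int_\BB\Phi_\BB\,d^2z .
\end{equation}
Let $p(z)=z+O(1/z)$ map $\Omega$ conformally onto $\HH$, let $z(p)$ be its inverse, and let $B_k(p)$ be the polynomial part of $z^k(p)$. With $\p_k=\p/\p T_k$ and ${\cal D}(a)=\sum_k a^{-k}\p_k/k$, the Lax and Hirota forms of the hierarchy are
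\begin{gather}
\p_kz=\p_pB_k\,\p_1z-\p_1B_k\,\p_pz,\label{lax}\\
p(a)=a+{\cal D}(a)\p_1F,\qquad
\log\frac{p(a)-p(b)}{a-b}=-{\cal D}(a){\cal D}(b)F.\label{hir}
\end{gather}
Fix $R$ with $\BB\subset\{|z|<R\}$. Increments of the times are real sequences $t$ with finite norm $\|t\|=\sum k|t_k|R^{k-1}$. We put $w_t(z)=\sum t_kz^k$ and $e_1=(1,0,0,\dots)$.

\begin{theorem}\label{T1}
Let $\BB$ be an analytic fat slit with moments $T$ and $0\le\alpha_\pm<\pi$. There are a neighborhood $E$ of $\BB$ in $\overline\HH$ and $\epsilon>0$ such that the following holds for $\|t\|<\epsilon$.

{\rm(a)} Exactly one fat slit $\BB_t\subset E$ has moments $T+t$. The arcs $\gamma_t$ have parametrizations which are Lipschitz in $t$ in the uniform norm.

{\rm(b)} The function $F(t)$ has continuous partial derivatives up to order three, $z(p;t)$ has continuous first partial derivatives, and \eqref{lax}, \eqref{hir} hold.
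\end{theorem}

The uniqueness in (a) is among all fat slits in $E$, however rough. We prove the theorem for the larger class of \emph{admissible} fat slits (Section 2.2), which is preserved by the flows. The range of angles cannot be enlarged:

\begin{theorem}\label{T2}
Let $\BB$ be analytic, with $\alpha_+=\pi$ or $\alpha_-=\pi$. There is no family of fat slits $\BB'_t$, defined for all small $t=(t_1,t_2,0,\dots)$, such that $\BB'_0=\BB$, the moments of $\BB'_t$ are $T+t$, and the arcs $\gamma'_t$ are continuous in the Hausdorff metric.
\end{theorem}

The acuteness condition of \cite{Z09} turns out to be the condition for analyticity in the times.

\begin{theorem}\label{T3}
Let $\BB$ be analytic, with $0<\alpha_\pm<\pi$. Then $z(p;t)-p$ is a real-analytic function of $(1/p,t)$ near $(0,0)$ if and only if both angles are less than $\pi/2$.
\end{theorem}

We construct $\BB_t$ from an obstacle problem, a standard device for Laplacian growth in the plane \cite{GS,HM}. For regular free boundaries in the whole space, differentiability with respect to the obstacle was proved by Serfaty and Serra \cite{SS}. The difficulty here lies at the contact points, where the angle may jump. Waiting and jumping of Hele-Shaw corners are known from \cite{KLV,S10}. Contact of a free boundary with a fixed one is studied in \cite{SU,AS}, and \cite{AS} shows that it can be unstable. Our main estimate bounds $\im p$ by a directional derivative of the solution, uniformly up to the contact points and in $t$.

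\section{Conformal maps, potentials and admissible fat slits}

Neighborhoods are taken in $\overline\HH$ unless stated otherwise. We write $D(z,r)$ for a disc and $D^+(z,r)$ for its part in $\HH$. Positive constants $c,C$ do not depend on $t$. Arguments given at $x_+$ apply to $x_-$ by symmetry.

\subsection{Conformal maps and potentials}

The map $p$ extends to a homeomorphism of the closures and takes $\gamma$ to a segment $[p_-,p_+]$. Put $\phi=\im p$ in $\Omega$ and $\phi=0$ on $\BB$. By the maximum principle $0\le\phi\le y$, and $\phi$ decreases when $\BB$ increases. The $B_k$ are the Faber polynomials:
\begin{equation}\label{fab}
B_k(p(z))=z^k+O(1/z),\qquad \log\frac a{p(a)-p}=\sum_{k\ge1}\frac{a^{-k}}kB_k(p).
\end{equation}
The potential $\Phi_K$ vanishes on $\RR$ and at infinity, and $\Delta\Phi_K=-4\chi_K$ in $\HH$. Its gradient is H\"older continuous in $\overline\HH$, uniformly for $K$ in a bounded region. For large $z$,
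\begin{equation}\label{inf}
\Phi_\BB=-2\im\sum_{k\ge1}\frac{V_k}kz^{-k},\qquad V_k=\frac2\pi\im\int_\BB z^k\,d^2z .
\end{equation}

\subsection{Admissible fat slits}

Suppose that $\gamma\cap\HH$ is a regular analytic curve, with unit normal $n$ pointing into $\Omega$. A \emph{Schwarz potential} of $\BB$ is a function $U\in C^1(N)$, where $N$ is a neighborhood of $\BB$, such that $U=0$ on $\BB$ and $\Delta U=4$ in $N\cap\Omega$. We call $\BB$ \emph{admissible} if it has a Schwarz potential with
\[
U>0\ \text{ in }N\cap\Omega,\qquad \pm\p_xU\ge0\ \text{ near }x_\pm .
\]

Let $\BB$ be analytic. Solve $\Delta\tilde U=4$ with zero Cauchy data on a slight prolongation of $\gamma$. If $d$ is the signed distance to this curve, increasing along $n$, then
\begin{equation}\label{dist}
\tilde U=2d^2+O(d^3),\qquad\nabla\tilde U=4d\,\nabla d+O(d^2).
\end{equation}
So the function $U$ equal to $0$ on $\BB$ and to $\tilde U$ off $\BB$ is a nonnegative Schwarz potential. If $\alpha_\pm<\pi$, then $d>0$ on $N\setminus\BB$ for small $N$. For $0<\alpha_+<\pi$ we have $\p_xd(x_+)=\sin\alpha_+>0$. For $\alpha_+=0$, the domain $\Omega$ is locally $\{x>x_+,\ 0<y<g(x)\}$ with $g\asymp(x-x_+)^m$, and there $\p_xd\asymp(x-x_+)^{m-1}\gg d$. Hence \emph{analytic fat slits with $\alpha_\pm<\pi$ are admissible}.

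\subsection{The obstacle equation}

We use the following classical facts \cite{C,PSU} about solutions of
\begin{equation}\label{obs}
\Delta u=4\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}
Solutions are $C^{1,1}_{\rm loc}$, and locally uniform limits of solutions are solutions. If $v\ge0$, $\Delta v\le4$ and $u\le v$ on the boundary of a bounded domain, then $u\le v$ inside. If $u$ is a solution in $D(z_0,r)$ and $u(z_0)=0$, then, with an absolute constant,
\begin{equation}\label{grow}
|\nabla u(z)|\le C|z-z_0|\quad\text{for }|z-z_0|\le r/4 .
\end{equation}
The free boundary has zero area, and it is analytic wherever it is a Lipschitz graph separating $\{u=0\}$ from $\{u>0\}$. The next lemma is Caffarelli's argument \cite{C}.

\begin{lemma}\label{L1}
Let $v>-r^2$ be continuous in $\overline{D(z_0,2r)}$, with $v=0$ on a closed set $K$ and $\Delta v=-4$ off $K$. Then $v\ge0$ in $D(z_0,r)$.
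\end{lemma}

\begin{proof}
If $v(z_1)<0$, then $v+|z-z_1|^2$ is harmonic in $D(z_1,r)\setminus K$, nonnegative on its boundary and negative at $z_1$.
\end{proof}

Taking $v=-u$ gives \emph{nondegeneracy}: if $u<r^2$ in $\overline{D(z_0,2r)}$, then $u=0$ in $D(z_0,r)$. This also applies in $D^+$ when $u=0$ on the real axis, since we may extend $u$ by zero.

\begin{lemma}\label{L2}
Let $x_0\in\RR$. Let $v\in C^1(\overline{D^+(x_0,r)})$ be superharmonic and nonnegative on the diameter, with $v(x_0)=\p_yv(x_0)=0$. Then $\int_0^\pi v(x_0+re^{i\theta})\sin\theta\,d\theta\le0$.
\end{lemma}

\begin{proof}
The bounded harmonic function equal to $v$ on the arc and to $0$ on the diameter is at most $v$. Its $y$-derivative at $x_0$ is $2/(\pi r)$ times the integral.
\end{proof}

\section{Harmonic moments as local coordinates}

\subsection{The variational problem}

Let $\BB$ have a Schwarz potential $U\ge0$. Fix a small open neighborhood $E$ of $\BB$ with $\overline E\subset N\cap\{|z|<R\}$, and put
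\[
W_t=\Phi_\BB-U+2\im w_t .
\]
Then $\Delta W_t=-4$ in $N\cap\HH$. Let $\Phi_t$ be the least nonnegative superharmonic function in $\HH$ that majorizes $W_t$ on $E\cap\HH$. By the classical theory, $U_t=\Phi_t-W_t$ solves \eqref{obs} in $E\cap\HH$. Let $K_t$ be its zero set there. The maximum principle gives $\Phi_0=\Phi_\BB$, so $U_0=U$.

Convex combinations of majorants are majorants, so \emph{$U_t(z)$ is convex in $t$}. Since $|\im w_t|\le\|t\|y$ on $E$, we also have
\begin{equation}\label{lip}
|\Phi_t-\Phi_{t'}|\le2\|t-t'\|\min(y,R),\qquad|U_t-U_{t'}|\le4\|t-t'\|y .
\end{equation}
In particular $U_t=U$ on the real axis. Moreover,
\begin{equation}\label{harm}
\Phi_t\text{ is harmonic off the set }\{z\in\overline E:\ U\le4\|t\|y\}.
\end{equation}
Indeed, off this set $\Phi_0-2\|t\|y$ is a harmonic minorant of $\Phi_t$ that lies above the obstacle. Poisson modifications of $\Phi_t$ there are therefore still majorants.

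\begin{lemma}\label{L3}
Let $\BB'\subset E$ be any fat slit with moments $T+t$. Then $\Phi_{\BB'}=W_t$ on $\BB'$ and $\Phi_{\BB'}\le\Phi_t$ in $\HH$. Each component of the interior of $K_t$ is contained in $\BB'$ or is disjoint from it.
\end{lemma}

\begin{proof}
The function $U'=\Phi_{\BB'}-W_t$ is harmonic inside $\BB'$ and vanishes near $0$ by \eqref{mom}, so it vanishes on $\BB'$. Thus $\Phi_{\BB'}\le\Phi_t$ on $\BB'$, and hence in $\HH$. On a component $O$ we have $U'\le U_t=0$ and $\Delta U'=4(1-\chi_{\BB'})\ge0$. Either $U'<0$ on $O$, and then $O$ misses $\BB'$, or $U'\equiv0$ on $O$, and then $O\subset\BB'$.
\end{proof}

Suppose now that
\begin{equation}\label{pos}
U\ge c_Ay\ \text{ on each compact }A\subset\overline E\setminus\BB,\text{ with }c_A>0.
\end{equation}
By \eqref{lip}, $K_t$ lies in any given neighborhood of $\BB$ when $t$ is small. By nondegeneracy it contains all points of $\BB\cap\HH$ at distance greater than $C\|t\|^{1/2}$ from $\gamma$. By \eqref{harm}, $\Delta\Phi_t=-4\chi_{K_t}$ in all of $\HH$. As $\Phi_t$ is bounded and vanishes on $\RR$,
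\begin{equation}\label{pot}
\Phi_t=\Phi_{K_t}.
\end{equation}
Consequently $U_t$ depends continuously on $t$ in $C^1(\overline E)$.

\subsection{The main estimate}

From here to the end of Section 4, $\BB$ is admissible.

Near $x_+$, the function $\p_xU$ is harmonic and nonnegative in $\Omega$. On $\gamma\cap\HH$ we have $\p_n\p_xU=4n_x$, and no piece of the analytic curve $\gamma\cap\HH$ is horizontal. Hence $\p_xU>0$ in $\Omega$ near $x_+$, and $n_x>0$ there by Hopf's lemma.

This gives \eqref{pos} for small $E$. It is enough to check it near a real point $x>x_+$, and it is clear if $U(x)>0$. If $U(x)=0$, then $U=0$ on $[x_+,x]$. Hopf's lemma gives $\p_y\p_xU>0$ on $(x_+,x)$, so $\p_yU(x)>0$, as required.

Since $n_x>0$, there is a rectangle $Q_+=(x_+-r_1,x_++r_1)\times(0,h)$, with closure in $E$, in which $\gamma$ is a graph over the $y$-axis lying in $|x-x_+|<r_1/2$. Choose $Q_-$ likewise. Take a smooth unit field $e(\xi)$ on $\gamma$ with $e\cdot n>0$ on $\gamma\cap\HH$ and $e=\pm1$ in $\overline Q_\pm$. For small $s_0$, the formula
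\[
z=\xi+se(\xi),\qquad\xi\in\gamma,\quad|s|<s_0,
\]
defines coordinates in a neighborhood of $\gamma$, which we call the collar.

\begin{lemma}\label{L4}
There are $c,s_0>0$ with the following property for all small $t$. Let $\varphi$ be continuous in $\overline\HH$, harmonic in $\HH\setminus K_t$ and zero on $K_t$, with $0\le\varphi\le y$. Then $\p_sU_t\ge c\varphi$ in the collar, and $\pm\p_xU_t\ge c\varphi$ in $Q_\pm$.
\end{lemma}

\begin{proof}
Let $\xi$ range over the compact middle part of $\gamma$ between the two rectangles. By \eqref{dist} there is $r>0$ such that $\p_eU\ge U$ in $D(\xi,2r)$ for all directions $e$ in a fixed cone around $e(\xi)$. For small $c$ and $t$, Lemma \ref{L1} applies to $v=\p_eU_t-U_t-c\varphi$. Thus
\begin{equation}\label{cone}
\p_eU_t\ge c\varphi\quad\text{in }D(\xi,r)\text{ for all }e\text{ in the cone}.
\end{equation}

In $Q_+$, the function $\p_xU_t-c\varphi$ is harmonic off $K_t$ and zero on $K_t$. It suffices to show that it is nonnegative on $\p Q_+$. On the bottom it equals $\p_xU\ge0$. Near the point where $\gamma$ crosses the top we use \eqref{cone}. The part of $\p Q_+\cap\HH$ further to the left lies in $K_t$. The remaining part is a compact subset of $E\setminus\BB$. On it $\p_xU\ge c_1y$, by Hopf's lemma. Also $|\p_x(U_t-U)|\le C\|t\|y$ there, because $U_t-U$ is harmonic nearby and satisfies \eqref{lip}. So any $c\le c_1/2$ will do.
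\end{proof}

\subsection{Existence and uniqueness}

Take $\varphi=0$ in Lemma \ref{L4}. Then $K_t$ agrees with $\BB\cap\HH$ outside the collar, and is given by $s\le X_t(\xi)$ inside it. The function $X_t$ is upper semicontinuous and tends uniformly to $0$ with $t$. On the middle part of $\gamma$ it is continuous by \eqref{cone}.

In $Q_+$ write $K_t=\{x\le X(y)\}$. The set $Q_+\setminus K_t$ is connected and $\p_xU_t>0$ on its right side, so $\p_xU_t>0$ throughout it. We prove that $X$ is continuous by an argument familiar from the dam problem \cite{Fr}.

Suppose that $X$ has no one-sided limit at some $y_0\in[0,h)$. Then there are rectangles $[x_1,x_2]\times[y',y'']$, with $x_1<x_2$ fixed and $y''-y'\to0$, whose horizontal sides lie in $K_t$ and which contain a point $z_1\notin K_t$ with $\re z_1=(x_1+x_2)/2$. On such a rectangle $U_t\le C(y''-y')$. So $U_t-|z-z_1|^2$ is negative on the boundary of the rectangle and on $K_t$. It is harmonic off $K_t$ and positive at $z_1$, a contradiction.

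Next suppose that $X(y_0)$ exceeds a one-sided limit at some $y_0>0$. Then $U_t$ has zero Cauchy data on a horizontal segment, and $\Delta U_t=4$ on one side of it. There $U_t=2(y-y_0)^2$, which contradicts $\p_xU_t>0$.

Thus $X_t$ extends continuously to all of $\gamma$, and $\BB_t=\overline{K_t}$ is a fat slit. By \eqref{pot} its potential equals $W_t$ near $0$, so its moments are $T+t$. If $\BB'\subset E$ has the same moments, Lemma \ref{L3} gives both $\BB'\supset\BB_t$ and $\Phi_{\BB'}\le\Phi_{\BB_t}$. Hence $\BB'=\BB_t$.

\subsection{Dependence on the moments}

Objects attached to $\BB_t$ will carry the index $t$. For an increment $v$ of the times, let $h_t^v$ equal $\im w_v$ on $\BB_t\cup\RR$ and be bounded and harmonic in $\Omega_t$. Put $\psi_t^v=\im w_v-h_t^v$. If $w_v=z^k$, then $\psi_t^v=\im B_k(p_t(z))$ in $\Omega_t$. We have
\begin{equation}\label{two}
|\psi_t^v|\le C\|v\|\phi_t,\qquad-2\psi_t^v\le U_{t+v}-U_t\le-2\psi_{t+v}^v\qquad\text{in }E.
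\end{equation}
For the first bound, take $R_1<R$ with $E\subset D(0,R_1)$. On $|z|=R$ we have $|\psi_t^v|\le2\|v\|y$ and $\phi_t\ge(1-R_1^2/R^2)y$, so the maximum principle applies. For the second, $\Phi_{t+v}-\Phi_t$ is superharmonic in $\Omega_t$ and at least $2\im w_v$ on $\BB_t$. It is therefore at least $2h_t^v$, which is the lower bound. The upper bound follows by exchanging $t$ and $t+v$.

By \eqref{two} and Lemma \ref{L4} with $\varphi=\phi_{t+\theta v}$, the function
\[
\theta\mapsto U_{t+\theta v}\bigl(\xi+(s+C_1\theta\|v\|)e(\xi)\bigr)
\]
has nonnegative lower right derivative if $C_1$ is large. So it is nondecreasing, and $X_{t+v}\le X_t+C_1\|v\|$. By symmetry,
\begin{equation}\label{X}
|X_{t+v}-X_t|\le C_1\|v\| .
\end{equation}
This proves Theorem \ref{T1}(a). By Rad\'o's theorem on uniformly convergent Jordan boundaries \cite[Ch.~2]{P}, $z_t(p)$ is jointly continuous in $t$ and $p\in\overline\HH$, and $p_\pm(t)$ are continuous.

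\section{The dKP hierarchy}

\subsection{Hirota equations}

By symmetry of the kernel,
\[
F(t+v)-F(t)=\frac1{2\pi}\int(\chi_{\BB_{t+v}}+\chi_{\BB_t})(\Phi_{t+v}-\Phi_t)\,d^2z .
\]
The difference of potentials is $2\im w_v$ on $\BB_t\cap\BB_{t+v}$ and $O(\|v\|)$ everywhere. The symmetric difference of the two sets has area $O(\|v\|)$ by \eqref{X}. Hence $\p_kF=V_k$. From \eqref{two} and the continuity of $p_t$ in $t$,
\begin{equation}\label{dPhi}
\p_k\Phi_t(z)=2\im\bigl(z^k-B_k(p_t(z))\bigr),\qquad z\in\Omega_t .
\end{equation}
Here we use that the inequalities behind \eqref{two}, namely $2h_t^v\le\Phi_{t+v}-\Phi_t\le2h_{t+v}^v$, hold in all of $\HH$. Comparison with \eqref{inf} shows that $F$ has continuous second derivatives and that
\begin{equation}\label{BF}
B_k(p_t(z))=z^k+{\cal D}(z)\p_kF .
\end{equation}
Taking $k=1$, and then substituting \eqref{BF} into \eqref{fab}, gives \eqref{hir}.

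\subsection{Boundary behavior of the map}

We claim that
\begin{equation}\label{phi}
\phi_t(z)\le C\dist(z,\BB_t),\qquad z\in E.
\end{equation}
If the distance exceeds $y/8$ or a small fixed constant, this follows from $\phi_t\le y$. Otherwise Lemma \ref{L4} gives $c\phi_t\le|\nabla U_t|$, and we apply \eqref{grow} at the nearest point of $\BB_t$.

The Schwarz function $S_t=\bar z-\p_zU_t$ is holomorphic in $E\cap\Omega_t$ and equals $\bar z$ on $\gamma_t$. Therefore $z_t(\bar p)=\overline{S_t(z_t(p))}$ continues $z_t$ from $\HH$ across any $q\in(p_-,p_+)$. The continuation exists in a disc that is locally independent of $t$, and it is continuous in $t$. By \eqref{phi}, $|z_t'(q)|\ge1/C$.

It follows that $\gamma_t\cap\HH$ is a regular analytic curve, and that $\nabla\phi_t(z)$ is jointly continuous in $(z,t)$ up to it. In particular \emph{$\BB_t$ is admissible}, with Schwarz potential $U_t$.

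\subsection{Lax equations}

Let $t'=t+\delta e_1$ with $\delta>0$. By \eqref{two}, $\BB_t\subset\BB_{t'}$. The Schwarz integral formula for $p_t(z_{t'}(p))-p$ gives
\begin{equation}\label{schw}
p_{t'}(a)-p_t(a)=\frac1\pi\int_{p_-(t')}^{p_+(t')}\frac{\phi_t(z_{t'}(q))}{p_{t'}(a)-q}\,dq,\qquad a\in\Omega_{t'} .
\end{equation}
By \eqref{X} and \eqref{phi}, the numerator is at most $C\delta$ on the whole interval. This bound is what makes the behavior of the corners irrelevant.

Fix $q\in(p_-(t),p_+(t))$. Put $\zeta=z_{t'}(q)$ and $d=\dist(\zeta,\gamma_t)$, and write $|p'|=1/|z_t'(q)|$. By \eqref{dPhi}, $U_t-U_{t'}=2\int_0^\delta\phi_{t+\theta e_1}d\theta$ in $E\cap\Omega_{t'}$. Taking gradients at $\zeta$, where $\nabla U_{t'}=0$, we obtain
\[
4d\,(1+o(1))=2\delta\,(|p'|+o(1)),\qquad\delta\to0 .
\]
This is Darcy's law. It gives $\phi_t(\zeta)/\delta\to|p'|^2/2$. Dominated convergence in \eqref{schw} now yields the evolution equation of \cite{Z09}:
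\begin{equation}\label{evol}
\p_1p_t(a)=\frac1{2\pi}\int_{p_-}^{p_+}\frac{dq}{(p_t(a)-q)\,|z_t'(q)|^2}.
\end{equation}
So far this is a right derivative. The integral is continuous in $(a,t)$, again by dominated convergence, since $|z_t'|\ge1/C$. Hence it is the two-sided derivative.

The coefficients of $B_k$ are polynomials in those of $p_t$. So $\p_1\p_k\Phi_t$ exists and is continuous, by \eqref{dPhi}. By the theorem on mixed partial derivatives, $\p_k\p_1\Phi_t$ exists and equals it. That is, $\p_k\im p_t=\im\p_1\bigl[B_k(p_t(z))\bigr]$. Integrate in $t_k$, and note that a holomorphic function vanishing at infinity is determined by its imaginary part. We get
\[
\p_kp_t(z)=\p_1\bigl[B_k(p_t(z))\bigr]\qquad\text{at fixed }z .
\]
Differentiating $z_t(p_t(z))=z$ turns this into \eqref{lax}. By \eqref{BF}, $F$ has continuous third derivatives. Theorem \ref{T1} is proved.

\section{Growth near the corners}

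\subsection{Motion of the endpoints}

Let $\BB$ be analytic with $\alpha_\pm<\pi$, and write $\alpha=\alpha_+$. On the real axis $U_t=U$, and $U>0$ to the right of $x_+$. Hence $x_+(t)\le x_+$. Define
\[
u_\beta(re^{i\theta})=2r^2\max\bigl(\sin(\beta-\theta),0\bigr)^2,\qquad0\le\theta\le\pi .
\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{L5}
The angle $\beta$ of $\BB_t$ at $b=x_+(t)$ exists, and $U_t(b+z)=u_\beta(z)+o(|z|^2)$. If $b=x_+$, then $\beta\in\{\alpha,\pi-\alpha\}$. If $b<x_+$, then $\beta=\pi$.
\end{lemma}

\begin{proposition}\label{P1}
If $\alpha<\pi/2$, then $x_+(t)=x_+$ and $\beta=\alpha$ for all small $t$. If $\alpha\ge\pi/2$ and $t=\tau e_1$, then $x_+(t)=x_+$ and $\beta=\pi-\alpha$ for small $\tau>0$, whereas $x_+(t)<x_+$ and $\beta=\pi$ for small $\tau<0$.
\end{proposition}

\begin{proof}
Let $\alpha<\alpha'<\pi/2$, and fix a small half-disc about $x_+$. By \eqref{dist}, $U\le u_{\alpha'}(z-x_+)$ on its diameter. The inequality is strict on the part of its arc where $\theta\le(\alpha+\alpha')/2$. The rest of the arc lies in $\BB_t$ for small $t$. By comparison, $U_t\le u_{\alpha'}(z-x_+)$ in the half-disc. So the endpoint is fixed and $\beta\le\alpha'$, which forces $\beta=\alpha$.

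Let $\alpha\ge\pi/2$ and $\tau>0$. Since $\BB\subset\BB_t$, the endpoint is fixed. By \eqref{two}, $2\tau\phi_t\le U=O(|z-x_+|^2)$. A positive harmonic function in a sector of opening greater than $\pi/2$ cannot decay this fast. So $\beta\le\pi/2$, that is, $\beta=\pi-\alpha$.

Let $\alpha\ge\pi/2$ and $\tau<0$, and suppose that the endpoint is fixed. Since $\BB_t\subset\BB$, we have $\beta=\alpha$, so $U_t-U=o(|z-x_+|^2)$. But $U_t-U\ge2|\tau|\phi_0$ by \eqref{two}. On the bisector of the corner, $\phi_0\asymp|z-x_+|^{\pi/\alpha}$ \cite[Ch.~3]{P}. This is a contradiction.
\end{proof}

\subsection{An integral equation for fixed endpoints}

Assume now that $a_\pm=\alpha_\pm/\pi\in(0,1)$. Let $C^\nu$ be the space of real H\"older functions on $[-1,1]$, and $C_0^\nu$ the subspace of those vanishing at $\pm1$. For $\eta\in C_0^\nu$ put
\begin{equation}\label{Z}
Z[\eta](q)=Aq+A_0+\frac1\pi\int_{-1}^1\frac{\eta(s)\,ds}{s-q},
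\end{equation}
where the real constants $A,A_0$ are determined by $Z[\eta](\pm1)=x_\pm$.

Let $Z_t$ be $z_t$ composed with the increasing affine map of $[-1,1]$ onto $[p_-(t),p_+(t)]$, and let $\eta_t=\im Z_t$ on $[-1,1]$. Call $t$ \emph{pinned} if $x_\pm(t)=x_\pm$. In that case $Z_t$ is given by \eqref{Z} with $\eta=\eta_t$ and $A>0$.

We use the Orlov--Shulman function of \cite{Z09},
\[
M_t=2y-i\p_zU_t=M_++w_t'-i\p_z\Phi_t,\qquad M_+=2y+i\p_zW_0 .
\]
It is holomorphic in $E\cap\Omega_t$, equals $2y$ on $\gamma_t$, and has imaginary part $-\frac12\p_xU_t$.

\begin{lemma}\label{L6}
For all small $\nu>0$, $\eta_t\to\eta_0$ in $C^\nu$ as $t\to0$ through pinned values.
\end{lemma}

\begin{proof}
Fix a small $\tau_0>0$. By \eqref{two}, $\BB_t\subset\BB_{\tau_0e_1}$ for small $t$. By Proposition \ref{P1}, the exterior of the latter contains a sector $0<\arg(z-x_+)<\pi\nu_1$ near $x_+$, with $\nu_1>0$. In this sector $\phi_t\ge c\im(z-x_+)^{1/\nu_1}$. Hence $p_t'(x)\ge c(x-x_+)^{1/\nu_1-1}$ for real $x>x_+$ near $x_+$, and so $Z_t(1+d)-x_+\le Cd^{\nu_1}$.

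The function $\eta_t$ decreases in a fixed neighborhood of $1$. Therefore
\[
Z_t(1+d)-x_+\ge\frac d\pi\int_{1-2d}^{1-d}\frac{\eta_t(s)\,ds}{(1-s)(1+d-s)}\ge c\,\eta_t(1-d).
\]
The harmonic function $-\im M_t(Z_t)$ is positive in $D^+(1-d,d)$. It vanishes on the diameter, where its normal derivative is $-2\eta_t'$. By the Poisson formula, the values of this derivative on the middle half of the diameter are comparable. So
\[
|\eta_t'(1-d)|\le C\eta_t(1-2d)/d\le Cd^{\nu_1-1}.
\]
Away from $\pm1$, the $\eta_t'$ are bounded by Section 4.2. Thus the $\eta_t$ are bounded in $C^{\nu_1}$. As they converge uniformly, they converge in $C^\nu$ for $\nu<\nu_1$.
\end{proof}

Fix such a $\nu$ with $\nu<\min(a_\pm,1-a_\pm)$. Let the path $L$ run along $\RR$ from $1$ to $\ell>1$, then along a thin half-ellipse in $\HH$ to $-\ell$, and then along $\RR$ to $-1$. For $q\in(-1,1)$ put
\[
{\cal I}[G](q)=\frac1\pi\im\int_L\frac{G(s)\,ds}{s-q},\qquad
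{\cal S}g(q)=\frac1\pi\,{\rm P.V.}\!\int_{-1}^1\frac{g(s)\,ds}{s-q}.
\]
Cauchy's theorem and the Plemelj formula give two rules.
\begin{itemize}
\item[(i)] If $G$ is holomorphic between $[-1,1]$ and $L$, and H\"older up to the boundary, then ${\cal I}[G]=\re G-{\cal S}[\im G]$.
\item[(ii)] If $G$ is holomorphic off $[-1,1]$, real on the rest of $\RR$ and zero at infinity, then ${\cal I}[G]=0$.
\end{itemize}
Apply (i) to $M_t(Z_t)$ and (ii) to $(i\p_z\Phi_t)(Z_t)$. We find that for small pinned $t$ the function $\eta_t$ solves
\begin{equation}\label{E}
{\cal E}(\eta,t):=2\eta-{\cal I}\bigl[(M_++w_t')(Z[\eta])\bigr]=0 .
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

The map ${\cal E}$ is real-analytic near $(\eta_0,0)$, for $\eta\in C_0^\nu$, with values in $C^\nu$. To see this, note that $\eta\mapsto Z[\eta]|_L$ is affine and continuous in H\"older norms, by Privalov's theorem. On the real parts of $L$, only the imaginary part $-\frac12f'(Z[\eta])$ of the numerator contributes, where $f=\tilde U|_\RR$. The function $f'$ is analytic near $x_\pm$ and vanishes at $x_\pm$, so Privalov's theorem applies again. Finally, $M_+$ is holomorphic near the image of the half-ellipse, by reflection at its two ends.

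In Appendix B we show that $\p_\eta{\cal E}(\eta_0,0):C_0^\nu\to C^\nu$ is invertible. By the analytic implicit function theorem, \eqref{E} has a locally unique solution $\hat\eta_t$, analytic in $t$. By Lemma \ref{L6}, $\eta_t=\hat\eta_t$ for small pinned $t$. Put
\[
\hat z_t(p)=Z[\hat\eta_t]\bigl((p-A_0)/A\bigr).
\]
Then $\hat z_t(p)-p$ is analytic in $(1/p,t)$. If both angles are acute, every small $t$ is pinned by Proposition \ref{P1}, so $z_t=\hat z_t$.

Now let $\alpha_+\ge\pi/2$ and $t=\tau e_1$. Small $\tau\ge0$ are pinned, so $z_t=\hat z_t$ for them. If $z_t-p$ were analytic in $(1/p,\tau)$, this equality would persist for small $\tau<0$, first for large $p$ and then on $\overline\HH$. By \eqref{E}, $\hat\eta_t$ is analytic on $(-1,1)$, so its support is all of $[-1,1]$. Comparing the supports of $\im z_t$ and $\im\hat z_t$ on $\RR$ gives $x_+(t)=Z[\hat\eta_t](1)=x_+$. This contradicts Proposition \ref{P1}. \qed

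\section{Tangential contact}

We now prove Theorem \ref{T2}. Suppose that the family $\BB'_t$ exists. A point off an arc $\gamma'_t$ can be joined either to $0$ or to $\infty$ in $\overline\HH$ without meeting that arc. So its membership in $\BB'_t$ is locally constant in $t$. By the same argument and compactness, $\BB'_t$ lies in any given neighborhood of $\BB$ for small $t$.

Let $\alpha_+=\pi$. The prolonged arc is then a graph near $x_+$:
\[
y=g(x)=c_0(x_+-x)^m+\dots,\qquad c_0>0,\quad m\ge2 .
\]
If either end has angle $\pi$ with even $m$, we take that end to be $x_+$. We use the construction of Section 3.1.

\subsection{Contact of even order}

Let $t=\tau e_1$ with $\tau>0$ small. By \eqref{lip}, $0\le U_t\le U$. In a full disc about $x_+$, put $u_t=U_t$ above the graph of $g$ and $u_t=0$ elsewhere. Since $U$ vanishes to second order on the graph, $u_t$ solves \eqref{obs} in the disc. It tends to $u_0$ uniformly, and hence in $C^1_{\rm loc}$. The proof of \eqref{cone} applies to it. So for $|x-x_+|<r$, with $r$ independent of $\tau$, its free boundary is a Lipschitz graph $y=g_t(x)\ge g(x)$. This graph is therefore analytic.

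The function $\Phi_0+2\tau y-\Phi_t$ is nonnegative and tends to infinity with $y$. Just above the graph of $g_t$ it equals $u_0-u_t$ and is harmonic. If $E$ is small, this region can be joined to $i\infty$ by a fixed path that avoids the zeros of $U$ in $\overline E$. Near that path the function is harmonic by \eqref{harm}. Hence $u_0-u_t>0$ above the graph of $g_t$. At a point where $g_t=g$, the difference $u_0-u_t$ would vanish together with its gradient, contrary to Hopf's lemma. So $g_t>g$.

The strip $\{|x-x_+|<r,\ g<y<g_t\}$ therefore lies in the same component of the interior of $K_t$ as the interior of $\BB$. By Lemma \ref{L3}, $\BB'_t$ contains the point of the graph of $g$ over $x_++r/2$. This is a fixed point outside $\BB$, a contradiction.

\subsection{Contact of odd order}

Now $m\ge3$, and $d>0$ on $N\setminus\BB$ at both ends. So \eqref{pos} and \eqref{pot} hold. The first two inequalities of \eqref{two} remain valid at the base point $0$, with the same proofs. The idea is to choose $t$ so that $K_t$ has a gap in its base and $\BB'_t$ is forced to follow it.

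\emph{Step 1: $\BB'_t$ contains the interior of $K_t\cap\BB$.} By convexity, a disc in $K_t\cap K_0$ lies in $K_{\theta t}$ for all $\theta\in[0,1]$. By Lemma \ref{L3}, no arc $\gamma'_{\theta t}$ enters it. So it stays inside $\BB'_{\theta t}$. Since $\p K_t$ has zero area, it follows that
\begin{equation}\label{miss}
0\le\Phi_t-\Phi_{\BB'_t}\le\Phi_{K_t\setminus\BB}.
\end{equation}

\emph{Step 2: choice of $t$.} Put $\zeta=z-x_+$. Near $x_+$ the boundary of $\Omega$ is $C^2$. By the Kellogg--Warschawski theorem \cite[Ch.~3]{P}, $p$ is $C^1$ there and $p-p_+=\kappa\zeta+o(\zeta)$ with $\kappa>0$. Let $\lambda\to0^+$ and $\sigma=c_0\lambda^{m-1}$. Choose $t_1,t_2=O(\sigma)$ so that
\[
\psi:=\psi_0^t=\sigma\kappa^{-2}\im(p-p_++\kappa\lambda/4)^2\quad\text{in }\Omega .
\]
The function $M_0=2y-i\p_z\tilde U$ is holomorphic near $x_+$ and equals $2y$ on the graph. Hence $M_0=-2c_0\zeta^m+O(\zeta^{m+1})$, and $\tilde U=2y^2-2\im\int_{x_+}^zM_0\,dz$. Uniformly for $|\zeta|\le\lambda$, this gives
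\begin{equation}\label{asy}
U-2\psi=2y^2-4c_0\lambda^{m+1}\im P(\zeta/\lambda)+o(\lambda^{m+1}),
\end{equation}
where
\[
P(\xi)=-\frac{\xi^{m+1}}{m+1}+\frac12\Bigl(\xi+\frac14\Bigr)^2,\qquad P'(-\tfrac12)<0<P'(-\tfrac18).
\]
The formula also holds on $\BB$, where $y=O(\lambda^m)$ and all terms are $o(\lambda^{m+1})$.

\emph{Step 3: $y\le C\lambda^m$ on $K_t\setminus\BB$.} On this set $0<U\le2\psi$ by \eqref{two}, so $\re p>p_+-\kappa\lambda/4$. Its points also approach $\gamma$, so they tend to $x_+$, and $\re\zeta\ge-\lambda/4-o(|\zeta|)$. Near $x_+$ we have $U\ge(y-g)^2$ and $\phi_0\le C(y-g)$ in $\Omega$. Thus
\[
y-g(x)\le C\sigma(|\zeta|+\lambda).
\]
For $x\le x_+$ this gives $y=o(|\zeta|+\lambda)$. For $x>x_+$, where $g<0$, it gives $|\zeta|^m\le C\lambda^{m-1}(|\zeta|+\lambda)$. In both cases $|\zeta|\le C\lambda$, and then $y\le C\lambda^m$.

The potential of a strip $0<y<Y$ is at most $2Y^2$. So the right side of \eqref{miss} is $O(\lambda^{2m})$.

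\emph{Step 4: the nonlinear error.} Let ${\cal R}=\Phi_t-\Phi_0-2h_0^t$, which equals $U_t-U+2\psi$ in $E$. We have $0\le{\cal R}\le C\sigma y$. The function ${\cal R}$ vanishes at infinity, is harmonic off $\BB\cup K_t$, and is subharmonic inside $\BB$.

We claim that its maximum $\mu$ is $O(\sigma^2)$. On $K_t\setminus\BB$ this bound follows from Step 3. So we may assume that the maximum is attained at some $z_0\in\gamma\cap\HH$. Since $d>0$ on $N\setminus\BB$, there is a disc $D(z_c,r_0)$ of fixed radius, tangent to $\gamma$ at $z_0$, whose part in $\overline\HH$ lies in $\BB$. The usual barrier outside this disc gives $\p_n\phi_0(z_0)\le C$. The exterior normal derivative of ${\cal R}$ at $z_0$ is nonpositive, so
\[
\p_nU_t(z_0)\le-2\p_n\psi(z_0)\le C\sigma .
\]
On the other hand, $U_t={\cal R}\le\mu$ on $\BB$. By comparison in $D^+(z_c,r_0)$,
\[
U_t\le\max\bigl(|z-z_c|-r_0+\sqrt\mu,\,0\bigr)^2,
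\]
with equality at $z_0$. So $\p_nU_t(z_0)\ge2\sqrt\mu$, which proves the claim.

Fix $\Lambda>2$. On the part of $\BB\cup K_t$ in $D^+(x_+,\Lambda\lambda)$ we have $y\le C_\Lambda\lambda^m$. The maximum principle in this half-disc gives
\[
{\cal R}\le C_\Lambda\sigma\lambda^m+C\sigma^2/\Lambda\qquad\text{for }|\zeta|\le\lambda .
\]
Since $2m-2\ge m+1$ and $\Lambda$ is arbitrary, ${\cal R}=o(\lambda^{m+1})$ there. Hence both $U_t$ and $U'=\Phi_{\BB'_t}-W_t$ have the expansion \eqref{asy}.

\emph{Step 5: $x_1=x_+-\lambda/8$ is in the base of $\BB'_t$.} Let $\varepsilon=c_1\lambda^m$ with $c_1$ small and fixed. Since $P'(-\frac18)>0$, we have $U_t\le2y^2-4\varepsilon y+o(\lambda^{m+1})$ in $D^+(x_1,c_1\lambda)$. On the diameter $U_t=0$. Let $\omega$ be the harmonic measure of the arc of this half-disc. By comparison,
\[
U_t\le2\max(y-\varepsilon,0)^2+o(\lambda^{m+1})\,\omega .
\]
Near $x_1$ we have $\omega\le Cy/\lambda$, so $U_t=o(\varepsilon^2)$ in $D^+(x_1,\varepsilon)$. By nondegeneracy, $D^+(x_1,\varepsilon/2)\subset K_t$. For small $c_1$ this half-disc also lies in $\BB$. By Step 1, $x_1\in\BB'_t$.

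\emph{Step 6: the contradiction.} The base of $\BB'_t$ is a segment containing $0$ and $x_1$, so it contains $x_0=x_+-\lambda/2$. The function $v=U'-2y^2$ is superharmonic and vanishes on the base of $\BB$. Also $\p_yv(x_0)=0$, because $U'=0$ on $\BB'_t$. But for $r=\lambda/4$, the expansion \eqref{asy} gives
\[
\frac2{\pi r}\int_0^\pi v(x_0+re^{i\theta})\sin\theta\,d\theta=-4c_0\lambda^mP'(-\tfrac12)+o(\lambda^m)>0 .
\]
This contradicts Lemma \ref{L2}, and Theorem \ref{T2} is proved. \qed

\section{Concluding remarks}

For analytic fat slits there are two thresholds. The dKP flows exist exactly when both angles are below $\pi$. For positive angles, they are analytic in the times exactly when both are below $\pi/2$. At an obtuse corner the first flow changes the angle instantly in both time directions, yet the Lax equations remain valid through that instant.

Some questions are not settled here. We have not proved analyticity in the times at a zero angle, and we have not characterized the non-analytic fat slits through which the flows pass; admissibility is only shown to be sufficient. We also do not know the exact smoothness of $F$ at an obtuse corner. Formal scaling suggests a singular term of order $|t_1|^{4\alpha/(2\alpha-\pi)}$, but we have proved only that $F$ is $C^3$ and that the solution is not analytic.

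\section{Appendices}

\subsection*{Appendix A}

Here we prove Lemma \ref{L5}, using the monotonicity formula of Weiss \cite{W}; compare \cite{SU,AS}. Move $b$ to the origin and write $u=U_t$. On the negative axis $u$ and $\nabla u$ vanish. On the positive axis, near $0$, $u$ is an analytic function $2k^2x^2+O(x^3)$ with $k=\sin\alpha$ if $b=x_+$. If $b<x_+$, it is identically zero, and we put $k=0$.

Lemma \ref{L2}, applied to $u-2y^2$, gives $\int_0^\pi u(re^{i\theta})\sin\theta\,d\theta\le Cr^2$. For points of $D^+(0,r/2)$, the Poisson kernel of the arc of $D^+(0,r)$ is at most $C\sin\theta$. Since $u\ge0$ is subharmonic, $u=O(|z|^2)$. The rescalings $u_r=r^{-2}u(rz)$ have bounded Laplacians and boundary values bounded in $C^{1,1}$. So they are locally bounded in $W^{2,4}$ and precompact in $C^1_{\rm loc}(\overline\HH)$.

Let $D^+=D^+(0,1)$, let $\Gamma$ be its arc, and put
\[
{\cal W}(r)=\int_{D^+}\bigl(|\nabla u_r|^2+8u_r\bigr)-2\int_\Gamma u_r^2 .
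\]
Integration by parts gives
\[
{\cal W}'(r)=2r\int_\Gamma(\p_ru_r)^2-2\int_{-1}^1\p_yu_r\,\p_ru_r\,dx .
\]
The last integral is bounded, since $\p_ru_r=O(1)$ on the diameter. As ${\cal W}$ is bounded, $\int_0r^{-1}\int_\Gamma(z\cdot\nabla u_r-2u_r)^2\,dr$ converges. Hence every limit of the $u_r$ as $r\to0$ is homogeneous of degree two.

Such a limit solves \eqref{obs}, is nondecreasing in $x$, and has zero Cauchy data on the negative axis. Its positivity set is therefore a sector $0<\theta<\beta$, and it equals $u_\beta$. The boundary values give $\sin\beta=k$. The set of limits is connected and finite, so the limit is unique. If $b<x_+$, nondegeneracy excludes $\beta=0$.

Near the origin, each ray $0<\theta<\beta$ lies in $\Omega_t$. Each ray $\beta<\theta<\pi$ lies in $K_t$, by nondegeneracy. Together with $\p_xu\ge0$, this shows that $\arg z\to\beta$ along $\gamma_t$. \qed

\subsection*{Appendix B}

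Here we invert the linearization of \eqref{E} by Carleman's method. Write $Z=Z_0$ and $Z'=x'+i\eta'$ on $(-1,1)$, with boundary values taken from above. Put $\rho=(1-q)^{a_+-1}(1+q)^{a_--1}$. We use two classical facts.

First, $(q-1)^{1-a_+}(q+1)^{1-a_-}Z'(q)$ is continuous and zero-free on $\overline\HH$ \cite[Ch.~3]{P}. Its argument on $\RR$ is H\"older, because $Z$ is H\"older and $\gamma$ is analytic. By Privalov's theorem, $Z'/\rho$ is a zero-free complex $C^\nu$ function on $[-1,1]$.

Second, let $-1<\kappa_\pm+\nu<0$. Then ${\cal S}$ preserves $(1-q)^{\kappa_+}(1+q)^{\kappa_-}C_0^\nu$, and Cauchy integrals of such densities are $O(|q\mp1|^{\kappa_\pm+\nu})$ near $\pm1$ \cite{M,GK}.

Let $\delta Z$ be the variation of \eqref{Z} caused by $\delta\eta\in C_0^\nu$. Put $\xi=\delta Z/Z'$ and $\mu=\im\xi$ on $(-1,1)$. By rule (ii), we may replace $M_+'$ by $M_0'$ in the derivative of \eqref{E}. On the interval, $M_0'(Z)\delta Z=2\eta'\xi$ and $\delta\eta=x'\mu+\eta'\re\xi$. By rule (i), the equation $\p_\eta{\cal E}\,\delta\eta=2g$ becomes
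\begin{equation}\label{carl}
x'\mu+{\cal S}[\eta'\mu]=g .
\end{equation}
Let $\Psi(q)=\frac1\pi\int_{-1}^1\eta'\mu\,(s-q)^{-1}ds$. Equation \eqref{carl} says that $\Psi=g-\overline{Z'}\mu$ on the upper side of the interval.

\emph{Injectivity.} The function $\Psi$ is bounded, because $\eta'\mu\in C_0^\nu$. If $g=0$, then $Z'\Psi=-|Z'|^2\mu$ is real on the interval, so $Z'\Psi$ has no jump across it. Its singularities at $\pm1$ are weaker than poles, and it vanishes at infinity. Hence it is zero, and $\mu=0$. Then $\xi$ is entire, is $O(q)$ at infinity and vanishes at $\pm1$. So $\xi=0$.

\emph{Surjectivity.} Given $g\in C^\nu$, put
\[
\mu=|Z'|^{-2}\bigl(gx'-{\cal S}[g\eta']\bigr).
\]
For $g\in C_0^\nu$, the bracket lies in $\rho C_0^\nu$ by the second fact with $\kappa_\pm=a_\pm-1$. For affine $g$ the bracket equals $Ag$, because $x'=A+{\cal S}\eta'$ and $\int\eta'=0$. This also lies in $\rho C_0^\nu$. So $\mu\in\rho^{-1}C_0^\nu$ for every $g$.

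The function $\frac1{\pi Z'(q)}\int_{-1}^1g\eta'\,(s-q)^{-1}ds$ is bounded, vanishes at infinity, and has boundary values $g-\overline{Z'}\mu$. Their imaginary part is $\eta'\mu$. So this function equals $\Psi$, and \eqref{carl} holds. Finally put
\[
\xi(q)=\frac{q^2-1}\pi\int_{-1}^1\frac{\mu(s)\,ds}{(s^2-1)(s-q)} .
\]
Then $\im\xi=\mu$ on the interval. By the second fact with $\kappa_\pm=-a_\pm$, the function $Z'\xi$ has $C^\nu$ boundary values there and tends to zero at $\pm1$. It is real on the rest of $\RR$ and is $O(q)$ at infinity. It is therefore the variation $\delta Z$ caused by $\delta\eta=\im(Z'\xi)\in C_0^\nu$. \qed

\end{document}
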